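\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\hmin}{h_{\mathrm{min}}}
\newcommand{\hmax}{h_{\mathrm{max}}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A Short Proof of the Linear Convergence Rate of Distributed Augmented Lagrangian Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a network of nodes that minimize a sum of smooth, strongly convex local costs by an inexact augmented Lagrangian~(AL) method. Jakoveti\'c, Moura, and Xavier proved that the method converges at an explicit, globally linear rate if each primal update shrinks the distance to the exact update by a small enough factor. This paper gives a short, self-contained proof of their theorem, with all of its constants. The proof expands one nonnegative quadratic form and then applies one induction. It needs no inverse gradient maps, inverse matrices, or matrix square roots. It also yields a slightly better rate under a slightly weaker accuracy condition.
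\end{abstract}

\textbf{Keywords:} Distributed optimization, augmented Lagrangian, linear convergence, Laplacian seminorm.

\section{Introduction}

\subsection{Motivation}
Consider $N$ nodes in a connected network, where node $i$ holds a cost $f_i:\R^d\to\R$. By exchanging messages with their neighbors, the nodes wish to solve
\begin{equation}
\label{eqn-problem}
\mbox{minimize}\quad \sum_{i=1}^N f_i(x).
\end{equation}
Augmented Lagrangian~(AL) methods give each node its own copy of $x$ and enforce agreement through dual variables and a quadratic penalty; see~\cite{Survey} for an overview. The penalty couples the copies. Hence the primal minimization is carried out only approximately, by a few inner iterations started from the previous primal point.

The main theorem of Jakoveti\'c, Moura, and Xavier~\cite[Theorem~1]{JMX} covers all such inner methods at once. It turns the error reduction achieved by the inner method into an explicit linear rate for the overall algorithm. Its proof introduces the inverse of the gradient map of the AL function, differentiates it by the inverse function theorem, and integrates the derivative along a segment. The resulting matrix is then bounded in a rescaled, reduced eigenbasis of the Laplacian. Our purpose is to show that these steps can be avoided.

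\subsection{Contributions}
We prove the theorem of~\cite{JMX} from first principles, for every dimension $d$. Two observations shorten the argument.

1. The dual error has the form $Lp$, where $L$ is the Laplacian and $p$ is a running sum of primal errors. We measure $p$ by $(p^\top Lp)^{1/2}$, so no change of basis is needed.

2. We write the primal optimality condition in terms of the dual variable \emph{after} an exact update. This replaces the penalty $\rho$ by $\rho-\alpha$, where $\alpha$ is the dual step-size. The step-size condition of~\cite{JMX} keeps the shifted Hessian positive semidefinite. Evaluating its quadratic form at a single vector gives the dual contraction, with the best possible constant (Lemma~\ref{lemma-exact}).

As a by-product, the quantity $\hmax+\rho$ in both the rate and the accuracy condition of~\cite{JMX} improves to $\hmax+\rho\lambda_2$. Here $\hmax$ bounds the Hessians and $\lambda_2<1$ is the spectral gap.

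\subsection{Related work}
We discuss the distributed setting first and the centralized setting second, pointing out what we borrow from each.

\textbf{Distributed optimization}. Reference~\cite{JMX} is the closest work, and it contains the only earlier proof of the theorem that we know. We retain three of its choices: the comparison with an exact update, the metric for the dual error (our $|p(k)|$ equals its $\|\widetilde\mu''(k)\|$), and the relative weight of the primal and dual errors in the induction. What we replace is the analysis of the exact update, which takes up most of that proof.

Reference~\cite{Makhdoumi} uses running sums of primal iterates to analyze a distributed alternating direction method of multipliers. Reference~\cite{Alghunaim} gives a short linear convergence proof for the method with one primal gradient step per dual update. It also shifts the penalty by the dual step-size, in order to relate incremental and non-incremental updates. Its theorem does not cover a general inner method. Reference~\cite{IDEAL} analyzes an accelerated inexact AL method, with a prescribed sequence of tolerances, through the Moreau envelope of the dual function. The constant $\lambda_2/(\hmax+\rho\lambda_2)$ appears there as a strong convexity modulus.

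\textbf{Centralized optimization}. The idea behind our second observation is due to Rockafellar: the method of multipliers is a proximal point method on the dual~\cite{RockafellarAL}, and a proximal step contracts under strong monotonicity~\cite{RockafellarPPA}. Inequality~\eqref{eqn-square} below is a weighted, quadratic instance of the co-coercivity of gradients~\cite[Theorem~2.1.5]{Nesterov}. Reference~\cite{Bramble} studies inexact Uzawa iterations for linear saddle point systems. Reference~\cite{DuHu} compares a primal-dual gradient step with an exact reference step, which it controls through conjugate functions and the contraction theorem for gradient descent. Our proof of Theorem~\ref{theorem-rate} invokes none of these results.

\textbf{Paper organization}. Section~\ref{section-model} sets up the model and the algorithm. Section~\ref{section-analysis} states and proves the theorem. Section~\ref{section-consequences} records three consequences of the argument, and Section~\ref{section-conclusion} concludes.

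\textbf{Notation}. We write $\|\cdot\|$ for the Euclidean norm, $\otimes$ for the Kronecker product, $I$ for the identity matrix, and $1$ for the all-ones vector in $\R^N$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite. A vector $v\in\R^{Nd}$ consists of blocks $v_1,\dots,v_N\in\R^d$, one for each node.

\section{Distributed Augmented Lagrangian Algorithms}
\label{section-model}
Subsection~\ref{subsection-model} gives the assumptions, which are those of~\cite{JMX}. Subsection~\ref{subsection-method} gives the algorithm.

\subsection{Cost and network models}
\label{subsection-model}
\begin{assumption}[Costs]
\label{assumption-costs}
Each $f_i$ is twice continuously differentiable. For some constants $0<\hmin\le\hmax$, we have $\hmin I\preceq\nabla^2f_i(x)\preceq\hmax I$ for all $i$ and $x$.
\end{assumption}

Problem~\eqref{eqn-problem} then has a unique solution $x^\star$, and $\sum_i\nabla f_i(x^\star)=0$. For $x\in\R^{Nd}$, put $F(x):=\sum_i f_i(x_i)$.

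\begin{assumption}[Network]
\label{assumption-network}
The network is a connected undirected graph with $N\ge2$ nodes. Its weight matrix $W$ is symmetric, stochastic, and positive definite. For $i\ne j$, the weight $W_{ij}$ is positive exactly when $\{i,j\}$ is an edge.
\end{assumption}

\textbf{Laplacian seminorm}. By Assumption~\ref{assumption-network}, the eigenvalues of $\mathcal L:=I-W$ satisfy $0=\lambda_1<\lambda_2\le\dots\le\lambda_N<1$. Put $L:=\mathcal L\otimes I$. The kernel of $L$ consists of the consensus vectors $1\otimes c$, and its range is
\[
\mathcal S:=\Big\{v\in\R^{Nd}:\ \sum\nolimits_i v_i=0\Big\}.
\]
Define the seminorm $|v|:=(v^\top Lv)^{1/2}$. It obeys the triangle inequality and the Cauchy--Schwarz inequality $v^\top Lw\le|v|\,|w|$. The eigenvalue bounds give
\begin{align}
\label{eqn-upper}
\|Lv\|\le|v|&\le\|v\|, && v\in\R^{Nd},\\
\label{eqn-gap}
\lambda_2\|v\|^2&\le|v|^2, && v\in\mathcal S.
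\end{align}

\subsection{Inexact method}
\label{subsection-method}
For a penalty $\rho\ge0$, the AL function is
\[
L_a(x;\mu):=F(x)+\mu^\top x+\frac{\rho}{2}\,x^\top Lx.
\]
It is strongly convex in $x$, and we denote its minimizer by $x'(\mu)$. Fix a step-size $\alpha>0$ and an accuracy $\xi\in(0,1)$. The method starts from $\mu(0)=0$ and some $x(0)\in\R^{Nd}$. For $k=0,1,\dots$, it produces any $x(k+1)$ with
\begin{equation}
\label{eqn-primal}
\|x(k+1)-x'(\mu(k))\|\le\xi\,\|x(k)-x'(\mu(k))\|,
\end{equation}
and then sets
\begin{equation}
\label{eqn-dual}
\mu(k+1)=\mu(k)+\alpha Lx(k+1).
\end{equation}

\section{Analysis of the Inexact Method}
\label{section-analysis}
Subsection~\ref{subsection-rate} states the theorem, and Subsection~\ref{subsection-proof} proves it with the help of one lemma.

\subsection{Convergence rate}
\label{subsection-rate}
Define
\begin{align*}
D_x&:=\Big(\frac1N\sum_{i=1}^N\|x_i(0)-x^\star\|^2\Big)^{1/2},\\
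D_\mu&:=\Big(\frac1N\sum_{i=1}^N\|\nabla f_i(x^\star)\|^2\Big)^{1/2}.
\end{align*}

\begin{theorem}
\label{theorem-rate}
Let Assumptions~\ref{assumption-costs} and~\ref{assumption-network} hold, and fix any $\kappa\ge\hmax+\rho\lambda_2$. Suppose that
\begin{equation}
\label{eqn-conditions}
\alpha\le\hmin+\rho\quad\mbox{and}\quad\xi<\frac13\,\frac{\lambda_2\hmin}{\kappa}.
\end{equation}
Then
\begin{equation}
\label{eqn-rate}
r:=\max\left\{\frac12+\frac32\xi,\ \ 1-\frac{\alpha\lambda_2}{\kappa}+\frac{3\alpha}{\hmin}\xi\right\}<1,
\end{equation}
and the iterates of~\eqref{eqn-primal}--\eqref{eqn-dual} satisfy, for all $i$ and $k$,
\begin{equation}
\label{eqn-bound}
\|x_i(k)-x^\star\|\le r^k\sqrt N\max\left\{D_x,\frac{2D_\mu}{\sqrt{\lambda_2}\,\hmin}\right\}.
\end{equation}
\end{theorem}

The choice $\kappa=\hmax+\rho$ gives Theorem~1 of~\cite{JMX}. That paper assumes in its Section~II-A that all nodes start from the same point, and it writes $D_x=\|x_1(0)-x^\star\|$. Our definition of $D_x$ agrees with this one and also allows unequal starting points.

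\subsection{Auxiliary lemma and proof of Theorem~\ref{theorem-rate}}
\label{subsection-proof}
The lemma describes one exact update. In its application, $u$ is the error of the exact primal minimizer and $Lp$ is the dual error.

\begin{lemma}[Exact update]
\label{lemma-exact}
Let $\alpha$ and $\kappa$ be as in Theorem~\ref{theorem-rate}. Let $H$ be symmetric with $\hmin I\preceq H\preceq\hmax I$, and suppose that
\begin{equation}
\label{eqn-optimality}
(H+\rho L)u+Lp=0.
\end{equation}
Then
\[
\hmin\|u\|\le|p|\quad\mbox{and}\quad|p+\alpha u|\le\Big(1-\frac{\alpha\lambda_2}{\kappa}\Big)|p|.
\]
\end{lemma}

\begin{IEEEproof}
Multiplying~\eqref{eqn-optimality} by $u^\top$ and using~\eqref{eqn-upper} gives $\hmin\|u\|^2\le-u^\top Lp\le\|u\|\,|p|$. This is the first claim.

Obtain $z\in\mathcal S$ from $p+\alpha u$ by subtracting the average of the blocks from each block. Then $Lz=L(p+\alpha u)$ and $|z|=|p+\alpha u|$. Put
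\[
C:=H+(\rho-\alpha)L,\qquad\sigma:=\kappa/\lambda_2-\alpha.
\]
Note that $\sigma>0$, since $\kappa/\lambda_2>\hmin+\rho$. We have three facts:
\begin{itemize}
\item $Cu=-Lz$, by~\eqref{eqn-optimality};
\item $C\succeq(\hmin+\rho-\alpha)L\succeq0$, since $H\succeq\hmin L$;
\item $z^\top Cz\le(\hmax/\lambda_2+\rho-\alpha)|z|^2\le\sigma|z|^2$, by~\eqref{eqn-gap}.
\end{itemize}
Together they give
\begin{align}
0&\le(z+\sigma u)^\top C(z+\sigma u)\nonumber\\
\label{eqn-square}
&\le\sigma|z|^2-2\sigma|z|^2-\sigma^2u^\top Lz,
\end{align}
that is, $-u^\top Lz\ge|z|^2/\sigma$. Therefore
\[
|p|\,|z|\ge p^\top Lz=|z|^2-\alpha u^\top Lz\ge\frac{\sigma+\alpha}{\sigma}\,|z|^2.
\]
As $\sigma/(\sigma+\alpha)=1-\alpha\lambda_2/\kappa$, the second claim follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem-rate}]
The condition on $\xi$ gives $\xi<1/3$ and $3\alpha\xi/\hmin<\alpha\lambda_2/\kappa$, so $r<1$.

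Put $x^\bullet:=1\otimes x^\star$ and $g:=\nabla F(x^\bullet)$. Since $g\in\mathcal S$, there is $p(0)\in\mathcal S$ with $Lp(0)=g$. Define
\[
p(k+1):=p(k)+\alpha\,(x(k+1)-x^\bullet).
\]
From~\eqref{eqn-dual}, $\mu(0)=0$, and $Lx^\bullet=0$, we get $Lp(k)=\mu(k)+g$ for all $k$.

Let $R_k$ be the right side of~\eqref{eqn-bound}. We show by induction that
\begin{equation}
\label{eqn-induction}
\|x(k)-x^\bullet\|\le R_k\quad\mbox{and}\quad|p(k)|\le\hmin R_k/2.
\end{equation}
The first of these inequalities implies~\eqref{eqn-bound}.

For $k=0$, we have $\|x(0)-x^\bullet\|=\sqrt ND_x$. By~\eqref{eqn-gap},
\[
|p(0)|^2=p(0)^\top g\le|p(0)|\,\sqrt ND_\mu/\sqrt{\lambda_2}.
\]
Thus~\eqref{eqn-induction} holds at $k=0$.

Assume~\eqref{eqn-induction} at $k$, and put
\[
y:=x'(\mu(k)),\qquad u:=y-x^\bullet,\qquad e:=x(k+1)-y.
\]
Then $\nabla F(y)=g+Hu$, where $H:=\int_0^1\nabla^2F(x^\bullet+tu)\,dt$ satisfies $\hmin I\preceq H\preceq\hmax I$. So the optimality condition $\nabla F(y)+\mu(k)+\rho Ly=0$ is~\eqref{eqn-optimality} with $p=p(k)$. Lemma~\ref{lemma-exact} gives $\|u\|\le R_k/2$, and~\eqref{eqn-primal} then gives
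\[
\|e\|\le\xi\big(\|x(k)-x^\bullet\|+\|u\|\big)\le\tfrac32\,\xi R_k.
\]
Since $x(k+1)-x^\bullet=u+e$, Lemma~\ref{lemma-exact} and~\eqref{eqn-upper} yield
\begin{align*}
\|x(k+1)-x^\bullet\|&\le\Big(\frac12+\frac32\xi\Big)R_k,\\
|p(k+1)|&\le|p(k)+\alpha u|+\alpha\|e\|\\
&\le\Big(1-\frac{\alpha\lambda_2}{\kappa}+\frac{3\alpha}{\hmin}\xi\Big)\frac{\hmin R_k}{2}.
\end{align*}
Both factors in parentheses are at most $r$, so~\eqref{eqn-induction} holds at $k+1$.
\end{IEEEproof}

\section{Consequences of the Analysis}
\label{section-consequences}
This section is not needed for Theorem~\ref{theorem-rate}. It extends the argument in two directions and shows that the contraction factor in Lemma~\ref{lemma-exact} is attained.

\textbf{Randomized primal updates}. Let $x(0)$ be deterministic, and suppose that~\eqref{eqn-primal} holds only after taking the expectation of each side. This is the setting used in~\cite[Section~IV]{JMX} for randomized inner methods. Lemma~\ref{lemma-exact} holds for every outcome, and each inequality in the induction step is linear in the norms and seminorms involved. Replacing these by their expectations proves~\eqref{eqn-bound} for $\mathbb E\|x_i(k)-x^\star\|$.

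\textbf{Costs without second derivatives}. Theorem~\ref{theorem-rate} remains true if the $f_i$ are only $\hmin$-strongly convex with $\hmax$-Lipschitz gradients. Second derivatives served only to produce a symmetric $H$ with $\hmin I\preceq H\preceq\hmax I$ and $\nabla F(y)-g=Hu$. To find one directly, put $s:=\nabla F(y)-g-\hmin u$. Co-coercivity~\cite[Theorem~2.1.5]{Nesterov} states that a convex function $\phi$ with $\ell$-Lipschitz gradient satisfies
\[
\|\nabla\phi(a)-\nabla\phi(b)\|^2\le\ell\,(\nabla\phi(a)-\nabla\phi(b))^\top(a-b).
\]
For $\phi=F-\frac{\hmin}{2}\|\cdot\|^2$, this gives $\|s\|^2\le(\hmax-\hmin)\,s^\top u$. Take $H=\hmin I$ if $s=0$, and $H=\hmin I+ss^\top/(s^\top u)$ otherwise.

\textbf{Tightness}. Let $\kappa=\hmax+\rho\lambda_2$, and let $b\ne0$ satisfy $Lb=\lambda_2b$. Take $f_i(x)=\frac{\hmax}{2}\|x\|^2+b_i^\top x$, so that $x^\star=0$ and $g=b$. Use exact primal updates, which satisfy~\eqref{eqn-primal} for every $\xi$. Induction on $k$ gives
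\[
x(k+1)=-\frac1\kappa\Big(1-\frac{\alpha\lambda_2}{\kappa}\Big)^kb.
\]
Hence the term $1-\alpha\lambda_2/\kappa$ in~\eqref{eqn-rate} cannot be lowered. We make no such claim for the terms involving $\xi$.

\section{Conclusion}
\label{section-conclusion}
We gave a short proof of the linear convergence theorem of~\cite{JMX} for inexact distributed AL methods. After the penalty is shifted by the dual step-size, the contraction of an exact update follows from the nonnegativity of one quadratic form. The triangle inequality then accounts for the inexactness. The argument recovers all of the original constants and allows $\hmax+\rho$ to be replaced by $\hmax+\rho\lambda_2$.

\end{document}
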